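\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\texp}{\textnormal{\textsc{Texp}}}
\DeclareMathOperator{\gexp}{\textnormal{\textsc{Gexp}}}

\title{Stars Are Asymptotically the Hardest\\ Random Spanning Tree Models to Explore}
\author{Claude}
\date{Autonomous unpublished manuscript}

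\begin{document}
\maketitle

\begin{abstract}
To explore a temporal graph $(G_t)_{t\ge1}$ is to visit all $n$ of its vertices by a walk that, in step $t$, waits or crosses an edge of $G_t$. Baguley, G\"obel, Klodt, Skretas, Sylvester and Zamaraev proved that $O(n^{3/2})$ steps suffice with high probability when the $G_t$ are independent samples from any distribution on spanning trees. They conjectured that the optimal constant is $\sqrt{2\pi/27}$, the value attained by the uniform distribution on $n/3$ stars.

We prove this conjecture, with a polynomial saving in the error term. More generally, we show that stars are asymptotically the worst case among all distributions that use at most $m$ edges in total, for every $m\gg n\log^2n$. In particular, for $n\log^2n\ll m\ll n^2$ the worst-case exploration time is $(1+o(1))\sqrt{\pi nm/2}$, where the previous upper bound was $O(\min\{m,n^{3/2}\})$. All our upper bounds are achieved by the greedy explorer, who always goes to the unvisited vertex that can be reached first.
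\end{abstract}

\section{Introduction}

A network whose links come and go can be described by a \emph{temporal graph}: a sequence of graphs, called \emph{snapshots}, on a fixed set of $n$ vertices. An edge can be crossed only while it is present. As a result, a route that is available now may be gone later, and a walker cannot count on retracing its steps. Even visiting all vertices, which takes linear time in a connected static graph, becomes a delicate task.

\paragraph{Temporal Graph Exploration.}
In the exploration problem of Michail and Spirakis~\cite{MS}, an explorer who knows all snapshots in advance crosses at most one edge per time step, and wants to visit every vertex as early as possible. If all snapshots are connected, then $n^2$ steps are enough. Erlebach, Hoffmann and Kammer~\cite{EHK} showed that a star with a rotating centre forces $\Omega(n^2)$ steps. The role of degrees in this adversarial setting is now well understood. Let $\Delta$ be the average, over the vertices, of the largest degree that the vertex ever has. Improving on Bastide et al.~\cite{BGM}, Meintrup~\cite{Mei} proved an upper bound of $O(n\Delta\log^3(1+n/\Delta))$, and a construction of Carnevale~\cite{Car} matches it up to logarithmic factors.

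Baguley et al.~\cite{BGK} asked what happens when the adversary chooses only the distribution of the snapshots.

\begin{tcolorbox}[title={Random Spanning Tree (RST) model \cite{BGK}},colback=white,colframe=gray!40,coltitle=black]
\small
Fix a probability distribution $\mu$ on trees with vertex set $[n]$. We write $\cG\sim\mu$ for the temporal graph $\cG=(G_t)_{t\ge1}$ whose snapshots are independent samples from $\mu$. An \emph{underlying edge} of $\mu$ is an edge that appears in a snapshot with positive probability.
\end{tcolorbox}

Let $\texp(\cG)$ be the optimal exploration time from a worst-case starting vertex. The main theorem of~\cite{BGK} states that $\texp(\cG)\le Cn^{3/2}$ with probability at least $1-e^{-n}$, for every $\mu$ and large $n$. The proof gives $C=200000$. A second theorem, which builds on a bound in expectation from~\cite{EHK}, gives $\texp(\cG)\le54m$ with high probability if $\mu$ has $m$ underlying edges. We know of no later improvement to either bound.

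\subsection{Our results}

Suppose that each snapshot is a spanning star whose centre is uniform in a fixed set of $k$ vertices. To pass between two of the other $n-k$ vertices, the explorer has to wait until some centre occurs twice. This is the birthday problem, and it leads to an exploration time of about $(n-k)\sqrt{\pi k/2}$~\cite[Theorem~5.3]{BGK}. The maximum, at $k=n/3$, is $\sqrt{2\pi/27}\,n^{3/2}\approx0.482\,n^{3/2}$. Baguley et al.\ conjectured that no RST model is asymptotically harder~\cite[Conjecture~5.5]{BGK}.

Our first result proves this conjecture. From here on, the snapshots may be arbitrary connected graphs.

\begin{theorem}\label{thm:main}
There are constants $C,c>0$ with the following property. Let $\mu$ be any distribution on connected graphs with vertex set $[n]$, let $\cG\sim\mu$, and let $Cn^{-1/300}\le\eps\le1$. Then
\[
\pr\Big[\texp(\cG)\le(1+\eps)\sqrt{\tfrac{2\pi}{27}}\;n^{3/2}\Big]\ge1-e^{-c\eps^3n}.
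\]
\end{theorem}

Are stars still the worst case if the number of underlying edges is limited? The model with $k$ stars has at most $k(n-k)+k^2/2$ underlying edges. So for a budget of $m$ edges, where $n\le m\le\binom n2$, the natural candidate is given by
\begin{equation}\label{eq:T}
k=k(n,m):=\min\Big\{\frac n3,\;n-\sqrt{n^2-2m}\Big\},\qquad T(n,m):=(n-k)\sqrt{\frac{\pi k}2}.
\end{equation}
We always have $T(n,m)=\Theta(\sqrt{nm})$. Moreover, $T(n,m)\sim\sqrt{\pi nm/2}$ for $m=o(n^2)$, and $T(n,m)=\sqrt{2\pi/27}\,n^{3/2}$ for $m\ge5n^2/18$.

Our second result shows that this value is achieved by the \emph{greedy explorer}, who repeatedly travels to an unvisited vertex with the earliest possible arrival time. Its schedule can be computed in polynomial time without knowing $\mu$. Let $\gexp(\cG)\ge\texp(\cG)$ be its exploration time from a worst-case starting vertex.

\begin{theorem}\label{thm:edges}
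For every $\eps>0$ there are $C,c>0$ with the following property. Let $n\le m\le\binom n2$, let $\mu$ be a distribution on connected graphs with vertex set $[n]$ that has at most $m$ underlying edges, and let $\cG\sim\mu$. Then
\[
\pr\big[\gexp(\cG)\le(1+\eps)\,T(n,m)+Cn\log n\big]\ge1-n^{-1}e^{-cm/n}.
\]
\end{theorem}

For $n\log n\ll m\ll n^2$ this improves the order of magnitude of both bounds in~\cite{BGK}. At $m=n^{3/2}$, for example, it replaces $O(n^{3/2})$ by $O(n^{5/4})$. Together with the known lower bound for stars, it determines the worst case asymptotically.

\begin{corollary}\label{cor:sharp}
Let $m=m(n)\le\binom n2$ satisfy $m/(n\log^2n)\to\infty$. The supremum of $\bE[\texp(\cG)]$ over all RST models on $[n]$ with at most $m$ underlying edges is $(1+o(1))\,T(n,m)$. The uniform distribution on $\lfloor k(n,m)\rfloor$ stars attains this value.
\end{corollary}

\subsection{Techniques \& Proof outlines}

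Let $h(A,A')$ be the expected time needed to get from a set $A$ to a set $A'$. On single vertices, $h$ is a metric. Given an ordering $v_1,\dots,v_n$ of the vertices, the \emph{cost} of $v_i$ is $h(v_i,\{v_{i+1},\dots,v_n\})$. We bound the total cost of \emph{every} ordering, so that the order in which the greedy explorer finds the vertices does not matter. The outline below ignores error terms.

\paragraph{The bound $\sqrt{\pi nm/2}$ (Section~\ref{sec:explore}).}
\begin{enumerate}[label=\arabic*.]
\item Every snapshot has an edge leaving a small $h$-ball around $v_i$. We call its outer end the \emph{exit} of $v_i$. If the radius is random, then no single vertex is likely to be the exit.
\item In a given snapshot, a vertex has only one last neighbour in the ordering. A version of this fact for balls shows that, for most expensive $v_i$, the exit is usually also adjacent to the ball of a later vertex.
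\item For such $v_i$, it is enough that the same exit occurs twice. The first occurrence takes the explorer to the exit, and the second takes it close to a later vertex. If $v_i$ has $d_i$ relevant exits, its cost is therefore at most $\sqrt{\pi d_i/2}$.
\item These exits can be charged to distinct underlying edges. Hence $\sum d_i\le m$, and Cauchy--Schwarz gives the bound.
\end{enumerate}

\paragraph{The dense case (Section~\ref{sec:core}).}
When $m=\Theta(n^2)$, we must also account for the $k$ centres of the star model, which are cheap to visit, and for the $k^2/2$ edges between them. We show that one vertex as in Step~2 with cost $\sqrt{\pi\kappa/2}$ forces a \emph{core} of $\kappa$ vertices and $\kappa^2/2$ edges that play no part in Steps~3 and~4. To find the core, we start at that vertex and follow exits repeatedly. The vertices met by this Markov chain must have at least $\kappa$ essentially different exits, since otherwise they would provide a shortcut. We then show that the chain can spend little time near the expensive vertices.

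\paragraph{Relation to earlier ideas.}
The metric $h$ is an expectation version of the closeness relation of~\cite{BGK}. From that paper we also take the use of time reversal, the study of edges leaving a ball, and the link with the birthday problem, which is made there for stars. Choosing one outgoing edge per snapshot is also central to~\cite{BGM}. Expected earliest arrival times in stochastic temporal graphs were studied in~\cite{AMN}. Counting expensive steps scale by scale follows the classical analysis of the nearest neighbour heuristic~\cite{RSL}. Our upper bounds do not rely on any theorem from these papers.

\subsection{Future directions and open problems}

Corollary~\ref{cor:sharp} does not cover the range in which $m/n$ tends to infinity but is $O(\log^2n)$. The term $n\log n$ cannot be removed from Theorem~\ref{thm:edges} (see Section~\ref{sec:stars}), but we expect that a better explorer can avoid it.

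\begin{conjecture}
The conclusion of Corollary~\ref{cor:sharp} holds whenever $m/n\to\infty$.
\end{conjecture}

We have not optimised the exponent $1/300$. Since the exploration time of the star model fluctuates on the scale $n$, one may ask whether Theorem~\ref{thm:main} holds with an additive error of $n^{1+o(1)}$. Two further conjectures of~\cite{BGK}, on snapshots of bounded degree and on the approximation ratio of the greedy explorer for each individual $\mu$, are not treated here.

\section{Preliminaries}

Throughout, $V=[n]$ with $n\ge3$, $\mu$ is a distribution on connected graphs on $V$ with at most $m$ underlying edges, $n\le m\le\binom n2$, and $\cG=(G_t)_{t\ge1}\sim\mu$. Logarithms are natural and implicit constants are absolute, unless a subscript says otherwise. We put $D:=m/n$ and $T:=T(n,m)$.

The number $k_0:=n-\sqrt{n^2-2m}$ satisfies $k_0(n-k_0)+k_0^2/2=m$ and $D\le k_0\le2D$. Since $D<n/2$, the number $k=\min\{n/3,k_0\}$ satisfies $k\ge2D/3$ and $k(n-k)\le m$. Therefore
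\begin{equation}\label{eq:Tbounds}
\tfrac23\sqrt{nm}\le T\le\sqrt{\pi nm/2}\le n^{3/2}.
\end{equation}

\paragraph{Travel times.}
For a graph $F$ and $A\subseteq V$, let $\Gamma_F(A)$ consist of $A$ and all its neighbours in $F$. The \emph{reach sets} of $A$ are $R_0(A):=A$ and $R_t(A):=\Gamma_{G_t}(R_{t-1}(A))$. For non-empty $A,A'\subseteq V$, define
\[
\tau(A,A'):=\min\{t\ge0:R_t(A)\cap A'\ne\emptyset\},\qquad h(A,A'):=\bE[\tau(A,A')].
\]
We identify a vertex with the corresponding singleton. Enlarging either set cannot increase $h$. As snapshots are connected, $R_t(A)$ grows in each step until it equals $V$, and so $\tau(A,A')<n$.

\begin{lemma}\label{lem:basic}
Let $\tau=\tau(A,A')$ and $h=h(A,A')$. Then
\begin{enumerate}
\item $h(A',A)=h$;
\item $\pr[\tau>s+t]\le\pr[\tau>s]\,\pr[\tau>t]$ for all real $s,t\ge0$;
\item $\bE[e^{\theta\tau}]\le(1-\theta h)^{-1}$ whenever $\theta\ge0$ and $\theta h<1$.
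\end{enumerate}
\end{lemma}
\begin{proof}
Reversing $(G_1,\dots,G_t)$ preserves its distribution and turns walks from $A$ to $A'$ into walks from $A'$ to $A$. This proves (i). If $\tau>s+t$, then neither the first $\lfloor s\rfloor$ snapshots nor the next $\lfloor t\rfloor$ carry a walk from $A$ to $A'$. These two events are independent, which proves (ii). Part (iii) is a standard consequence: for $j\ge1$,
\[
\frac{\bE[\tau^j]}{j!}=\int_{[0,\infty)^j}\pr[\tau>t_1+\dots+t_j]\,dt_1\cdots dt_j\le h^j,
\]
and we sum the exponential series.
\end{proof}

\paragraph{Greedy exploration.}
The greedy explorer works in $n-1$ phases. At the start of phase $i$ it stands at $v_i$ and has visited exactly $v_1,\dots,v_i$. It follows a walk that reaches an unvisited vertex $v_{i+1}$ as early as possible, and so meets no other unvisited vertex on the way. Ties are broken by any rule that does not look beyond the arrival time. Given the history before phase $i$, the length of the phase is distributed as $\tau(v_i,V\setminus\{v_1,\dots,v_i\})$.

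\paragraph{Probability.}
Our stopping times may use extra randomness, provided that everything revealed by time $t$ is independent of the later snapshots.

\begin{definition}
A random non-empty set $X$ can be \emph{generated from $A$ in time $t$} if it can be coupled with $\cG$ and a stopping time $\sigma$ so that $\bE[\sigma]\le t$ and $X\subseteq R_\sigma(A)$ almost surely.
\end{definition}

The next lemma says that a short wait is unlikely to reduce the remaining travel time by much.

\begin{lemma}\label{lem:drop}
Let $A,A'\subseteq V$ be non-empty.
\begin{enumerate}
\item For every stopping time $\sigma$ of finite mean, $h(A,A')-h(R_\sigma(A),A')$ is non-negative and has mean at most $\bE[\sigma]$.
\item Let $X$ and $X'$ be independent random sets that can be generated from $A$ in time $t$ and from $A'$ in time $t'$, respectively. Then, for all $s>0$,
\[
\pr\big[h(X,X')\le h(A,A')-s\big]\le(t+t')/s.
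\]
\end{enumerate}
\end{lemma}
\begin{proof}
Non-negativity follows from $A\subseteq R_\sigma(A)$. The snapshots after $\sigma$ form an independent copy of $\cG$, so $h(A,A')\le\bE[\sigma]+\bE[h(R_\sigma(A),A')]$. This proves (i).

For (ii), realise the two couplings independently, and let $S\supseteq X$ and $S'\supseteq X'$ be the stopped reach sets. By (i) and the symmetry of $h$, the variables $h(A,A')-h(S,A')$ and $h(S,A')-h(S,S')$ are non-negative, with means at most $t$ and $t'$. Apply Markov's inequality to their sum, and use $h(S,S')\le h(X,X')$.
\end{proof}

Taking $\sigma=\tau(A,Q)$ in (i) gives, for every non-empty $Q\subseteq V$,
\begin{equation}\label{eq:triangle}
h(A,A')\le h(A,Q)+\max_{x\in Q}h(x,A').
\end{equation}
In particular, $h$ is a metric on $V$. Distances and balls always refer to this metric, and we write $B(v,s):=\{x\in V:h(v,x)\le s\}$.

\section{Exploration in \texorpdfstring{$(1+o(1))\,T+O(n\log n)$}{(1+o(1))T+O(n log n)} time}\label{sec:explore}

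For an ordering $v_1,\dots,v_n$ of $V$ and $i\in[n-1]$, let
\[
U_i:=\{v_{i+1},\dots,v_n\},\qquad c_i:=h(v_i,U_i).
\]
Both of our theorems follow from a deterministic inequality for these costs.

\begin{theorem}\label{thm:order}
There is a constant $C_0$ such that every ordering of $V$ satisfies
\[
\sum_{i=1}^{n-1}c_i\le\Lambda:=\big(1+C_0D^{-1/300}\big)\,T+C_0\,n\log n.
\]
Moreover, for every $z\ge200\sqrt n$, at most $1600n/z$ indices $i$ have $c_i>z$.
\end{theorem}

We first deduce the main results from it.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:edges}]
Run the greedy explorer from a fixed vertex, and let $\tau_i$ be the length of phase $i$. Theorem~\ref{thm:order} applies to whichever ordering the explorer produces. The cost $c_i$ is known at the start of phase $i$, and it is the conditional mean of $\tau_i$.

Let $0<\eta\le1$, $z:=1600n^2/(\eta T)$ and $\theta:=\eta/(2z)$. By \eqref{eq:Tbounds}, $z\ge200\sqrt n$. Each phase lasts fewer than $n$ steps, so the phases with $c_i>z$ take at most $1600n^2/z=\eta T$ steps in total. If $c_i\le z$, then $\theta c_i\le\eta/2$, and Lemma~\ref{lem:basic}(iii) bounds the conditional mean of $e^{\theta\tau_i}$ by
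\[
\frac1{1-\theta c_i}\le\exp\Big(\frac{\theta c_i}{1-\eta/2}\Big)\le e^{(1+\eta)\theta c_i}.
\]
Conditioning on one phase at a time, we see that $\exp\big(\theta\sum_{i:c_i\le z}(\tau_i-(1+\eta)c_i)\big)$ has mean at most $1$. Markov's inequality and a union bound over starting vertices give, for all $x\ge0$,
\begin{equation}\label{eq:tail}
\pr\big[\gexp(\cG)>(1+\eta)\Lambda+\eta T+x\big]\le n\exp\Big(-\frac{\eta^2Tx}{3200\,n^2}\Big).
\end{equation}
We may assume that $\eps\le1$. Put $\eta:=\eps/8$, so that $(1+\eta)^2+2\eta\le1+\eps$.

For Theorem~\ref{thm:main}, take $m=\binom n2$, which gives $T=\sqrt{2\pi/27}\,n^{3/2}$. If $C$ is large enough, then $\Lambda\le(1+\eta)T$. With $x=\eta T$, the right side of \eqref{eq:tail} is $ne^{-\Omega(\eps^3n)}$. The factor $n$ can be absorbed because $\eps^3n\ge C^3n^{0.99}$.

For Theorem~\ref{thm:edges}, either $C_0D^{-1/300}\le\eta$ or $T=O_\eps(n)$. In both cases $\Lambda\le(1+\eta)T+O_\eps(n\log n)$. Take $x=\eta T+9600\eta^{-2}n\log n$. By \eqref{eq:Tbounds} we have $T^2=\Omega(nm)$ and $T\ge2n/3$, so the right side of \eqref{eq:tail} is at most $n^{-1}e^{-\Omega(\eps^3m/n)}$.
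\end{proof}

With $m=\binom n2$, $\eta=1$ and $x$ a large multiple of $n^{3/2}$, inequality \eqref{eq:tail} also recovers the bound $O(n^{3/2})$ with the probability $1-e^{-n}$ stated in~\cite{BGK}.

It remains to prove Theorem~\ref{thm:order}. We define exits in Section~\ref{sec:exits}, turn repeated exits into walks in Section~\ref{sec:birthday}, and bound individual costs in Section~\ref{sec:lonely}. Section~\ref{sec:order} completes the proof, apart from one proposition that is proved in Section~\ref{sec:core}.

\subsection{Exits}\label{sec:exits}

Call a positive integer $r$ a \emph{scale} if some two vertices are at distance more than $2r$. In that case no ball of radius at most $r$ is all of $V$. Note that $r$ is a scale as soon as some $c_i$ exceeds $2r$. The definitions below depend on a fixed scale $r$.

\begin{definition}
A \emph{mark} is a pair $\omega=(F,\xi)$, where $F\sim\mu$ and, independently, $\xi$ is uniform on $[0,r]$. The \emph{exit} $x_v(\omega)$ of a vertex $v$ is the least vertex outside $B(v,\xi)$ that has an $F$-neighbour in $B(v,\xi)$. We denote its distribution by $\nu_v$.
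\end{definition}

The exit exists because $F$ is connected, and it lies in $\Gamma_F(B(v,r))$. We equip the snapshots of $\cG$ with independent radii $\xi_t$, so that step $t$ has the mark $\omega_t=(G_t,\xi_t)$.

\begin{lemma}\label{lem:atom}
For all $v,x\in V$ we have $\nu_v(x)\le1/r$.
\end{lemma}
\begin{proof}
Let $g(F):=h(x,v)-\min\{h(y,v):y\in\Gamma_F(x)\}$. The minimum is at least $h(\Gamma_F(x),v)$, so Lemma~\ref{lem:drop}(i) with $\sigma=1$ gives $\bE[g(F)]\le1$. If $x_v(\omega)=x$, then $h(x,v)-g(F)\le\xi<h(x,v)$. Given $F$, this has probability at most $g(F)/r$.
\end{proof}

\subsection{Birthday bounds}\label{sec:birthday}

Write $b(j):=\sqrt{\pi j/2}+1$.

\begin{lemma}\label{lem:birthday}
Let $v\in V$ and $K,Q\subseteq V$, and suppose that $q:=\pr[x_v(\omega)\in K\cap\Gamma_F(Q)]$ is positive, where $\omega=(F,\xi)$ is a mark.
\begin{enumerate}
\item For every integer $t\ge r$ we have $(1-r/t)\,h(v,Q)\le t+b(|K|)/q$.
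\item If $K$ is covered by $j$ balls of radius $2r$, then $h(v,Q)\le b(j)/q+O(r\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call step $s$ \emph{useful} if $x_v(\omega_s)\in K\cap\Gamma_{G_s}(Q)$. We place the steps at the points of an independent Poisson process of rate $1$, and refer to these points as \emph{clock times}. By Wald's identity, a stopping time has the same mean whether it is measured in steps or on the clock. If we classify the useful steps by their exits, the classes form independent Poisson processes whose rates sum to $q$.

(i) Ignore the first $t$ steps, and start the clock after them. Let $\sigma$ be the first step by which two useful steps have had the same exit $x$. By Lemma~\ref{lem:poisson}, $\bE[\sigma]\le t+b(|K|)/q$. Let $y$ be the least neighbour of $x$ in $B(v,r)$ at the earlier of these two steps. The vertex $y$ is independent of the first $t$ snapshots, so $\pr[y\in R_t(v)]\ge1-r/t$ by Markov's inequality. On this event the explorer can walk to $y$, cross to $x$ at the earlier step, and be in $Q$ after step $\sigma$. Thus $h(R_\sigma(v),Q)=0$ with probability at least $1-r/t$, and Lemma~\ref{lem:drop}(i) gives the claim.

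(ii) Let $L:=8r\lceil10\log_2n\rceil$. We may assume that $4L+b(j)/q\le n$, since $h(v,Q)<n$. Partition $K$ into $j$ possibly empty sets of diameter at most $4r$. A useful step has \emph{type} $a$ if its exit lies in the $a$-th set. For each type $a$ of positive rate, let $\alpha_a$ be the first clock time of type $a$ after $2L$, and let $\beta_a$ be the first one after $\alpha_a+2L$. The variables $\beta_a-4L$ are independent, and each is distributed as the second point of the process of type $a$. By Lemma~\ref{lem:poisson}, $\beta:=\min_a\beta_a$ satisfies
\[
\bE[\beta]\le4L+b(j)/q\le n.
\]

If $h(x,x')\le4r$, then by Markov's inequality a clock interval of length $8r$ carries a walk from $x$ to $x'$ with probability at least $1/2$. Disjoint intervals are independent, so an interval of length $L$ fails to do so with probability at most $n^{-10}$. Hence, with probability at least $1-2n^{-3}$, we have $\beta\le n^4$, and each interval $(iL,(i+1)L]$ with $0\le i<n^4$ carries a walk for every such ordered pair $(x,x')$.

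Suppose that this happens and that $\beta=\beta_a$. Every vertex of $B(v,r)$ can be reached from $v$ before $\alpha_a$, so the explorer can cross to the exit at clock time $\alpha_a$. The interval $(\alpha_a,\beta_a)$ contains one of the intervals above. The explorer uses it to walk to the vertex that will be the exit at clock time $\beta_a$, and is in $Q$ after that step. In the remaining cases $\tau(v,Q)<n$. Therefore $h(v,Q)\le\bE[\beta]+2n^{-2}$.
\end{proof}

\subsection{Hot and lonely exits}\label{sec:lonely}

Fix an ordering and a scale $r$. For $i\in[n-1]$, let
\[
Q_i:=\bigcup_{u\in U_i}B(u,r).
\]
These sets decrease with $i$, and \eqref{eq:triangle} gives
\begin{equation}\label{eq:Q}
h(v_i,Q_i)\ge c_i-r.
\end{equation}

A vertex $x$ is \emph{hot for $i$} if $\pr[x\in\Gamma_F(Q_i)]\ge1/r$, where $F\sim\mu$. Otherwise it is \emph{cold for $i$}. All vertices of $Q_i$ are hot. A hot vertex $x$ satisfies $h(x,Q_i)\le r$, since the explorer can wait there for an edge to $Q_i$, and hence $h(x,U_i)\le2r$.

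Let $K_i$ be the set of vertices in the support of $\nu_{v_i}$ that are cold for $i$, and put
\[
d_i:=|K_i|,\qquad\lambda_i:=\pr\big[x_{v_i}(\omega)\in K_i\setminus\Gamma_F(Q_i)\big].
\]
When the last event occurs, we say that the exit of $v_i$ is \emph{lonely}. Lonely exits are rare on average.

\begin{lemma}\label{lem:lonely}
$\sum_{i=1}^{n-1}\lambda_i\le2n/r$.
\end{lemma}
\begin{proof}
Fix $x\in V$, use one mark for all $i$, and let $E_i$ be the event that the exit of $v_i$ is lonely and equal to $x$. It suffices to show that $\sum_i\pr[E_i]\le2/r$. We may assume that $x$ is cold for some index, and we let $i_0$ be the first such index. The events $E_i$ with $i<i_0$ are empty, and $\pr[E_{i_0}]\le1/r$ by Lemma~\ref{lem:atom}.

For $i>i_0$ we have $B(v_i,r)\subseteq Q_{i-1}$, so $E_i$ implies that $x\in\Gamma_F(Q_{i-1})\setminus\Gamma_F(Q_i)$. These events are pairwise disjoint, and each implies that $x\in\Gamma_F(Q_{i_0})$. Since $x$ is cold for $i_0$, their probabilities sum to less than $1/r$.
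\end{proof}

\begin{lemma}\label{lem:charge}
If $c_i>2r$ for all $i\in J$, then at least $\sum_{i\in J}d_i$ underlying edges meet $\bigcup_{i\in J}B(v_i,r)$.
\end{lemma}
\begin{proof}
For each $i\in J$ and $x\in K_i$, choose an underlying edge $xy$ with $y\in B(v_i,r)$ and $h(v_i,y)<h(v_i,x)$. Such an edge exists by the definition of an exit. For fixed $i$ the chosen edges are distinct, as $x$ is the end farther from $v_i$. Neither end lies in $Q_i$: the vertex $x$ is cold, and $y\notin Q_i$ by \eqref{eq:Q}. On the other hand, every edge chosen for a later index has an end in $Q_i$. So no edge is chosen twice.
\end{proof}

\begin{lemma}\label{lem:cost}
Suppose that $c_i\ge4r$, and let $q_i:=1-\lambda_i-12r/c_i$. Then
\begin{equation}\label{eq:useful}
\pr\big[x_{v_i}(\omega)\in K_i\cap\Gamma_F(Q_i)\big]\ge q_i.
\end{equation}
If $q_i>0$, then for every integer $t\ge r$,
\begin{equation}\label{eq:cost}
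(1-r/t)(c_i-r)\le t+b(d_i)/q_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $p$ be the probability that the exit of $v_i$ is hot for $i$. Condition on the mark of step $2r+1$. In that snapshot the exit has a neighbour in $B(v_i,r)$, and this neighbour belongs to $R_{2r}(v_i)$ with probability at least $1/2$. Thus $R_{2r+1}(v_i)$ contains a hot vertex with probability at least $p/2$. Lemma~\ref{lem:drop}(i) gives
\[
\tfrac p2\,(c_i-2r)\le2r+1\le3r,
\]
so $p\le12r/c_i$. This proves \eqref{eq:useful}. Inequality \eqref{eq:cost} then follows from Lemma~\ref{lem:birthday}(i) and \eqref{eq:Q}.
\end{proof}

Applying these lemmas at all scales already bounds the total cost by $O(\sqrt{nm}+n\log n)$.

\begin{corollary}\label{cor:count}
For every $z>0$, the number of indices with $c_i>z$ is at most
\[
1600\,n/z+40000\,m/z^2,
\]
and the second term can be omitted if $z\ge200\sqrt n$. Consequently, every $J\subseteq[n-1]$ satisfies
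\begin{equation}\label{eq:crude}
\sum_{i\in J}c_i=O\big(\sqrt{m|J|}+n\log n\big).
\end{equation}
\end{corollary}
\begin{proof}
We may assume that $z>200$ and that some $c_i$ exceeds $z$. Then $r:=\lfloor z/100\rfloor\ge z/200$ is a scale. By Lemma~\ref{lem:lonely}, at most $8n/r$ indices have $\lambda_i>1/4$. Any other index with $c_i>z$ has $q_i>1/2$. For such an index, \eqref{eq:cost} with $t=2r$ gives $99r/2\le2r+2b(d_i)$, and so $d_i>r^2$. By Lemma~\ref{lem:charge} there are at most $m/r^2$ such indices. There are none if $r^2\ge n$, because $d_i\le n$. This proves the first statement.

For \eqref{eq:crude}, we integrate over $z$:
\[
\sum_{i\in J}c_i=\int_0^n|\{i\in J:c_i>z\}|\,dz\le n+\int_1^n\Big(\frac{1600n}z+\min\Big\{|J|,\frac{40000m}{z^2}\Big\}\Big)dz.
\]
The right side is at most $n+1600n\log n+400\sqrt{m|J|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}\label{sec:order}

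From now on, let $\gamma:=n^{-1/300}$. The last ingredient is the existence of a core.

\begin{proposition}\label{prop:core}
Let $n$ be sufficiently large. Fix an ordering and a scale $r$ with $\gamma^{-37}\le r\le n^{1/4}$, and let $I$ be a set of indices such that $c_i>r^2$ for all $i\in I$. Suppose that some $i^*\in I$ satisfies $\lambda_{i^*}\le1/4$ and $c_{i^*}=\sqrt{\pi\kappa/2}$, where $\kappa\ge\gamma n$. Then at least $(1-O(\gamma))\kappa$ vertices, and at least $(1-O(\gamma))\kappa^2/2$ underlying edges, lie entirely outside $\bigcup_{i\in I}B(v_i,r)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The second assertion is part of Corollary~\ref{cor:count}. For bounded $D$, the first follows from \eqref{eq:crude} and \eqref{eq:Tbounds}. So assume that $D$, and hence $n$, is large. Note that $\gamma\le D^{-1/300}$.

Let $r:=\lceil D^{1/8}\rceil$. The indices with $c_i\le r^2$ have total cost at most $nr^2=O(D^{-1/4}T)$. We may assume that there are other indices, so that $r$ is a scale. By Lemma~\ref{lem:lonely}, at most $2nr^{-1/2}$ indices have $\lambda_i>r^{-1/2}$. By \eqref{eq:crude}, their total cost is $O(D^{-1/32}T+n\log n)$. It remains to bound
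\[
\Sigma:=\sum_{i\in I}c_i,\qquad\text{where}\quad I:=\{i:c_i>r^2\text{ and }\lambda_i\le r^{-1/2}\},
\]
and we may assume that $I\ne\emptyset$.

For $i\in I$, apply \eqref{eq:cost} with $t=\lceil r^{3/2}\rceil$. Each of $r/t$, $t/c_i$ and $1-q_i$ is $O(r^{-1/2})$, so $c_i\le(1+O(r^{-1/2}))\sqrt{\pi d_i/2}$. Put $\ell:=|I|$ and $m':=\sum_{i\in I}d_i$, and define $\kappa$ by $\max_{i\in I}c_i=\sqrt{\pi\kappa/2}$. By Cauchy--Schwarz and by the definition of $\kappa$, respectively,
\begin{equation}\label{eq:two}
\Sigma\le\big(1+O(D^{-1/16})\big)\sqrt{\pi\ell m'/2}\qquad\text{and}\qquad\Sigma\le\ell\sqrt{\pi\kappa/2}.
\end{equation}
Clearly $\ell\le n$, and $m'\le m$ by Lemma~\ref{lem:charge}.

\textbf{The case $D<\gamma n$.} Here $D\le k=k_0\le2\gamma n$, so $T\ge(1-2\gamma)\sqrt{\pi nm/2}$. The first bound in \eqref{eq:two} gives $\Sigma\le(1+O(D^{-1/300}))T$.

\textbf{The case $D\ge\gamma n$.} We claim that $\kappa=O(n)$ and that
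\begin{equation}\label{eq:budget}
\ell\le n-\kappa+O(\gamma n),\qquad m'\le m-\kappa^2/2+O(\gamma m).
\end{equation}
If $\kappa<\gamma n$, this is immediate, because $\kappa^2<\gamma^2n^2\le\gamma m$. Otherwise Proposition~\ref{prop:core} applies, since $r\ge(\gamma n)^{1/8}=\gamma^{-299/8}\ge\gamma^{-37}$. Together with Lemma~\ref{lem:charge}, it gives
\[
\ell+(1-O(\gamma))\kappa\le n,\qquad m'+(1-O(\gamma))\kappa^2/2\le m.
\]
In particular $\kappa=O(n)$ and $\kappa^2=O(m)$, and \eqref{eq:budget} follows.

Suppose that $\kappa\le k$ or $k=n/3$. Then $\kappa=O(k)$. Also $(n-\kappa)\sqrt\kappa\le(n-k)\sqrt k$, because the function $(n-x)\sqrt x$ increases up to its maximum at $x=n/3$. The second bound in \eqref{eq:two} gives $\Sigma\le T+O(\gamma n\sqrt k)=(1+O(\gamma))T$.

Otherwise $\kappa>k=k_0$, and so $m-\kappa^2/2<k(n-k)$ and $m\le kn$. Now \eqref{eq:budget} gives $\ell m'\le(1+O(\gamma))\,k(n-k)^2$. The first bound in \eqref{eq:two} gives $\Sigma\le(1+O(D^{-1/300}))T$.
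\end{proof}

\section{Expensive vertices force a core}\label{sec:core}

In this section we prove Proposition~\ref{prop:core}, and we assume its hypotheses throughout. Write $v:=v_{i^*}$, $Q:=Q_{i^*}$ and $c_*:=c_{i^*}$, and set
\[
M:=\lceil\gamma^{-7}\rceil,\qquad N:=\lceil\gamma^{11}c_*\rceil,\qquad t:=\lceil\gamma^{-31}\rceil.
\]
Since $c_*\ge\sqrt{\gamma n}\ge\gamma^{-149}$ and $\gamma^{-37}\le r\le\gamma^{-75}$, for large $n$ we have
\begin{equation}\label{eq:params}
t\le r\log n\le N,\qquad MN=O(\gamma^4c_*),\qquad\frac tr+\frac1N+\frac n{\gamma^4N^2t}=O(\gamma^4).
\end{equation}

\subsection{The exit chain}

By \eqref{eq:useful}, the event $x_v(\omega)\in\Gamma_F(Q)$ has probability at least $1/2$. Let $\rho_0$ be the distribution of $x_v(\omega)$ conditioned on this event. The \emph{exit chain} is the Markov chain $(w_j)_{j\ge0}$ with $w_0\sim\rho_0$ and transitions $w_{j+1}\sim\nu_{w_j}$. Let $\rho_j$ be the distribution of $w_j$. This choice of $\rho_0$ allows us to sample the chain both from $v$ and from $Q$.

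\begin{lemma}\label{lem:generate}
Let $0\le j\le M+1$. Let $a_1,\dots,a_N\sim\rho_j$ and marks $\omega_1,\dots,\omega_t$ be mutually independent. Then the set
\[
\bigcup_{l\in[N]}B(a_l,r)\;\cup\;\{x_{a_l}(\omega_s):l\in[N],\,s\in[t]\}
\]
can be generated from $v$, and also from $Q$, in time $O(\gamma^4c_*)$.
\end{lemma}
\begin{proof}
If the current reach set contains $A$, then to \emph{fill} $A$ means to wait until it contains $\bigcup_{a\in A}B(a,r)$. By Markov's inequality and Lemma~\ref{lem:basic}(ii), a given vertex of this union is still missing after $2rs$ steps with probability at most $2^{-s}$. By a union bound, filling takes $O(r\log n)$ steps in expectation.

When starting from $v$, first fill $\{v\}$. From either start, now wait for $N$ steps whose marks $\omega=(F,\xi)$ satisfy $x_v(\omega)\in\Gamma_F(Q)$. This takes at most $2N$ steps in expectation. In both cases the corresponding exits join the reach set, and they are $N$ independent samples from $\rho_0$.

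Suppose that we hold $N$ independent samples from $\rho_i$. Fill them, and then replace the $l$-th sample by its exit under the $l$-th of the next $N$ marks. The new vertices belong to the reach set. As the marks are fresh, they are independent samples from $\rho_{i+1}$. After $j$ such rounds, fill the samples once more, and use the next $t$ marks as $\omega_1,\dots,\omega_t$. By \eqref{eq:params}, the expected total time is $O(MN)=O(\gamma^4c_*)$.
\end{proof}

By \eqref{eq:Q}, $h(v,Q)\ge c_*-r\ge(1-\gamma^2/2)c_*$. Hence, if $X$ and $X'$ are independent and can be generated in time $O(\gamma^4c_*)$ from $v$ and from $Q$, respectively, then Lemma~\ref{lem:drop}(ii) gives
\begin{equation}\label{eq:apart}
\pr[X\cap X'\ne\emptyset]=O(\gamma^4),\qquad\pr\big[h(X,X')<(1-\gamma^2)c_*\big]=O(\gamma^2).
\end{equation}

\subsection{Exits are shared and spread}

If different samples usually had different exits in the same snapshot, then the reach sets would grow too quickly for \eqref{eq:apart} to hold. The next lemma makes this precise.

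\begin{lemma}\label{lem:share}
Let $0\le j\le M$. Let $w,a_1,\dots,a_N\sim\rho_j$ and a mark $\omega$ be mutually independent. Then
\[
\pr\big[x_w(\omega)\notin\{x_{a_1}(\omega),\dots,x_{a_N}(\omega)\}\big]=O(\gamma^4).
\]
\end{lemma}
\begin{proof}
Take independent marks $\omega_1,\dots,\omega_t$. Form the $N\times t$ array with entries $x_{ls}:=x_{a_l}(\omega_s)$, and let $X'$ be the set of its entries. Each entry has distribution $\rho:=\rho_{j+1}$. It suffices to show that, with probability $1-O(\gamma^4)$, the entry $x_{11}$ appears again in its column. Indeed, this is the statement of the lemma with only $N-1$ samples besides $w$.

Let $X$ consist of $N$ further independent samples from $\rho$. If $\rho(X')\ge1/N$, then $X$ meets $X'$ with conditional probability at least $1-1/e$. So Lemma~\ref{lem:generate} and \eqref{eq:apart} give
\[
p:=\pr[\rho(X')\ge1/N]=O(\gamma^4).
\]
Call a vertex $x$ \emph{light} if $\rho(x)<\gamma^4/n$. If $x_{11}$ does not appear again in its column, then one of the following events occurs.
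\begin{enumerate}
\item The entry $x_{11}$ is light. This has probability at most $\gamma^4$.
\item It appears again in its row. By Lemma~\ref{lem:atom}, this has probability at most $t/r$.
\item It equals some $x_{ls}$ with $l,s\ge2$. The family of these entries is independent of $x_{11}$, so this has probability at most $\bE[\rho(X')]\le p+1/N$.
\item It is not light, and it appears nowhere else in the array. When $\rho(X')<1/N$, at most $n/(\gamma^4N)$ of the $Nt$ positions have this property. The distribution of the array is invariant under permuting rows and permuting columns, so this event has probability at most $p+n/(\gamma^4N^2t)$.
\end{enumerate}
By \eqref{eq:params}, all four probabilities are $O(\gamma^4)$.
\end{proof}

\begin{definition}
A vertex $w$ is \emph{spread} if $\nu_w(K)\le\sqrt{s/\kappa}+4\gamma^2$ for every integer $s\ge1$ and every set $K$ that is covered by $s$ balls of radius $2r$.
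\end{definition}

\begin{lemma}\label{lem:spread}
For $0\le j\le M$, the vertex $w_j$ is spread with probability $1-O(\gamma^2)$.
\end{lemma}
\begin{proof}
Let $w,a_1,\dots,a_N\sim\rho_j$ be independent, and put $A:=\bigcup_lB(a_l,r)$. With probability $1-O(\gamma^2)$, the pair $(w,A)$ satisfies
\[
h(w,A)\ge(1-\gamma^2)c_*\qquad\text{and}\qquad\pr_\omega\big[x_w(\omega)\notin\Gamma_F(A)\big]\le\gamma^2.
\]
For the first condition this follows from Lemma~\ref{lem:generate} and \eqref{eq:apart}. For the second it follows from Lemma~\ref{lem:share} and Markov's inequality, because every $x_{a_l}(\omega)$ lies in $\Gamma_F(A)$.

Fix a pair satisfying both conditions. We show that $w$ is spread. Let $K$ be covered by $s$ balls of radius $2r$, and put $q:=\pr_\omega[x_w(\omega)\in K\cap\Gamma_F(A)]$. Then $\nu_w(K)\le q+\gamma^2$, so we may assume that $q>0$. Lemma~\ref{lem:birthday}(ii) gives
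\[
(1-\gamma^2)c_*\le b(s)/q+O(r\log n).
\]
The last term is at most $\gamma^2c_*$, so $(1-2\gamma^2)q\le b(s)/c_*=\sqrt{s/\kappa}+1/c_*$. Hence $q\le\sqrt{s/\kappa}+3\gamma^2$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

Let $Z:=\bigcup_{i\in I}B(v_i,2r)$. For $i<i'$ in $I$ we have $h(v_i,v_{i'})\ge c_i>r^2>4r$, so these balls are disjoint. We say that a vertex of $B(v_i,2r)$ has \emph{index} $i$. The exit chain spends little time in $Z$, because its index is unlikely to go up and also unlikely to stay nearly the same.

\begin{lemma}\label{lem:leave}
$\sum_{j=0}^M\rho_j(Z)=O(\gamma^2M)$.
\end{lemma}
\begin{proof}
Let $w\in Z$ have index $i$. Then $h(w,U_i)>r^2-2r$ by \eqref{eq:triangle}, while every vertex $w'$ of larger index has $h(w',U_i)\le2r$. The first $M$ steps of the chain started at $w$ can be generated from $w$ in time $O(Mr\log n)$, by alternately filling the current vertex and taking its exit. Apply Lemma~\ref{lem:drop}(ii) with $X'=A'=U_i$ and $t'=0$. It shows that these $M$ steps visit a larger index with probability $O(M\log n/r)$. By the Markov property and a union bound, the indices of the visits of $w_0,\dots,w_M$ to $Z$ are therefore non-increasing, except with probability $O(M^2\log n/r)=O(\gamma^2)$.

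Split $I$, in its natural order, into $O(\gamma^{-5})$ consecutive blocks of at most $\gamma^4\kappa$ indices each. This is possible because $\kappa\ge\gamma n$. Call $j\in[M]$ a \emph{repeat} if $w_j\in Z$ and its index is in the same block as that of the preceding visit to $Z$. If there was a preceding visit, its block is determined by $w_0,\dots,w_{j-1}$, and the vertices with index in that block are covered by at most $\gamma^4\kappa$ balls of radius $2r$. So if $w_{j-1}$ is spread, then $j$ is a repeat with conditional probability at most $5\gamma^2$. By Lemma~\ref{lem:spread}, the expected number of repeats is $O(\gamma^2M)$.

When the indices are non-increasing, each block receives at most one visit that is not a repeat. The expected number of visits to $Z$ is therefore $O(\gamma^2M+\gamma^{-5})=O(\gamma^2M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Lemma~\ref{lem:leave}, some $j\in[M-1]$ satisfies $\rho_j(Z)+\rho_{j+1}(Z)=O(\gamma^2)$. Let
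\[
W:=\{w\in V\setminus Z:\ w\text{ is spread and }\nu_w(Z)\le\gamma\}.
\]
Since $\bE[\nu_{w_j}(Z)]=\rho_{j+1}(Z)$, Markov's inequality and Lemma~\ref{lem:spread} give $\rho_j(W)\ge1-O(\gamma)$. Moreover, $\rho_j(W)=\bE[\nu_{w_{j-1}}(W)]$, and $w_{j-1}$ is spread with probability $1-O(\gamma^2)$. Hence there is a spread vertex $u$ with $\nu_u(W)\ge1-O(\gamma)$.

\textbf{Vertices.} Let $W_0$ be a maximal subset of $W$ whose vertices are at pairwise distance more than $2r$. The balls of radius $2r$ around the vertices of $W_0$ cover $W$. As $u$ is spread, we get $|W_0|\ge(1-O(\gamma))\kappa$. All these vertices lie outside $Z$.

\textbf{Edges.} Let $w\in W_0$, and let $S_w$ be the part of the support of $\nu_w$ that lies outside $Z$. Then $\nu_w(S_w)\ge1-\gamma$. As $w$ is spread and $S_w$ is covered by $|S_w|$ balls, we get $|S_w|\ge(1-O(\gamma))\kappa$. For each $x\in S_w$, choose an underlying edge $yx$ with $y\in B(w,r)$. Both $w$ and $x$ lie outside $Z$, so this edge is disjoint from $\bigcup_{i\in I}B(v_i,r)$.

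The balls $B(w,r)$ with $w\in W_0$ are disjoint, so the ordered pair $(y,x)$ determines $(w,x)$. Each edge is therefore chosen at most twice, and the number of distinct chosen edges is at least
\[
\frac12\sum_{w\in W_0}|S_w|\ge(1-O(\gamma))\frac{\kappa^2}2.\qedhere
\]
\end{proof}

\section{Stars and other lower bounds}\label{sec:stars}

We use the following result of Baguley et al.

\begin{theorem}[{\cite[Theorem~5.3]{BGK}}]\label{thm:stars}
For every $\eps>0$ there is $N_\eps$ such that the following holds whenever $N_\eps\le s\le n-N_\eps\sqrt n\log n$. If $\mu$ is uniform on $s$ distinct spanning stars of $[n]$ and $\cG\sim\mu$, then, with probability at least $1-\eps$, the time $\texp(\cG)$ is within a factor $1\pm\eps$ of $(n-s)\sqrt{\pi s/2}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The hypothesis and \eqref{eq:Tbounds} give $n\log n=o(T)$. Since $\texp(\cG)\le n^2$ always holds, the failure event of Theorem~\ref{thm:edges} contributes at most $n$ to the expectation. Thus $\bE[\texp(\cG)]\le(1+o(1))T$, uniformly in $\mu$.

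For the lower bound, take $s=\lfloor k\rfloor$ stars. They have at most $s(n-s)+s^2/2\le m$ underlying edges, because $s\le k_0$. As $s\to\infty$ and $s\le n/3$, Theorem~\ref{thm:stars} gives $\bE[\texp(\cG)]\ge(1-o(1))T$.
\end{proof}

\paragraph{The failure probability.}
For fixed $\eps$, the exponent in Theorem~\ref{thm:main} has the right order. With $s=\lceil n/3\rceil$ stars, $\texp(\cG)$ is at least a sum of $n-s-1$ independent birthday times for $s$ equally likely days~\cite[Lemma~5.2]{BGK}. Each of them exceeds $3\sqrt{\pi s/2}$ with probability bounded away from zero. Hence $\texp(\cG)>2\sqrt{2\pi/27}\,n^{3/2}$ with probability at least $e^{-O(n)}$.

\paragraph{The term $n\log n$.}
If $\mu$ is concentrated on a single connected graph, then the greedy explorer follows the nearest neighbour rule in its shortest-path metric. There are graphs with $O(n)$ edges on which this rule, with suitable tie-breaking, takes $\Omega(n\log n)$ steps~\cite{HW04,HW15}. So in Theorem~\ref{thm:edges}, which allows all connected snapshots, the additive term cannot be replaced by $o(n\log n)$.

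\appendix

\section{An auxiliary result}

The Poisson form of the birthday problem is classical; see~\cite{Holst}. We include a proof of the estimate used in Lemma~\ref{lem:birthday}.

\begin{lemma}\label{lem:poisson}
Consider $j$ independent Poisson processes whose rates $q_1,\dots,q_j\ge0$ have sum $q>0$. The first time at which one of them has had two points has mean at most $(\sqrt{\pi j/2}+1)/q$.
\end{lemma}
\begin{proof}
By rescaling time, assume that $q=1$. The time in question exceeds $z$ with probability $\prod_a(1+q_az)e^{-q_az}$. By the AM--GM inequality, this is at most $(1+z/j)^je^{-z}$.

Define $u\ge0$ by $u^2/(2j)=z-j\log(1+z/j)$. The map $z\mapsto u$ is an increasing bijection of $[0,\infty)$, and $u\le z$ because $\log(1+x)\ge x-x^2/2$ for $x\ge0$. Differentiating gives $dz/du=u/z+u/j\le1+u/j$. Therefore
\[
\int_0^\infty(1+z/j)^je^{-z}\,dz\le\int_0^\infty(1+u/j)\,e^{-u^2/(2j)}\,du=\sqrt{\pi j/2}+1.\qedhere
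\]
\end{proof}

\end{document}
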